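\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\bO}{\mathbf O}
\newcommand{\bR}{\mathbf R}
\newcommand{\bm}{\mathbf m}
\newcommand{\step}[1]{\par\medskip\noindent\underline{step #1}\ }

\title[Bounded generation up to powers]{Bounded generation up to powers for $SL_n(\overline{\F}_p[x,y])$ and $SL_n(\overline{\F}_p(y)[x])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\geq 3$, let $k$ be the algebraic closure of a finite field and let $R$ be $k[x,y]$ or $k(y)[x]$. We show that every $\sigma\in SL_n(R)$ has a positive power which is a product of $N$ elementary transvections, where $N$ depends only on $n$. The same statement over $\mathbb C[x]$ is false. The main step is to prove that every element of $K_2(k(x,y))$ has a positive multiple which is a sum of $15$ symbols. As a consequence, a power of $\sigma$ is a product of boundedly many conjugates of any given normal generator of $SL_n(R)$ and its inverse.
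\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq3$, let $R$ be a commutative ring and $\tau\in GL_n(R)$. Preusser \cite{P} made the Sandwich Classification Theorem quantitative by writing the transvections $t_{kl}(\tau_{ij})$ and $t_{kl}(\tau_{ii}-\tau_{jj})$ as products of $8$ and $24$ conjugates of $\tau^{\pm1}$. To pass from transvections to arbitrary matrices one needs \emph{bounded elementary generation}, that is, a bound on the number of elementary transvections required to write an element of $SL_n(R)$.

Such a bound exists for rings of algebraic integers \cite{CK}, for $K[x]$ if $K$ is algebraic over a finite field \cite{N}, and for all Dedekind rings of arithmetic type \cite{Mo,T,KPV2}. Van der Kallen \cite{vdK} proved that there is none for $K[x]$ if $K$ has infinite transcendence degree over its prime field. Between these two cases lie the rings $\mathbb Z[x]$, $\Q[x]$ and their analogues in characteristic $p$. For them the problem has remained open; see \cite{Sh} for its connection with property (T) and \cite{KPV1} for a survey.

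We prove that bounded elementary generation holds \emph{up to powers} for $R=k[x,y]$ and $R=k(y)[x]$, where $k=\overline{\F}_p$. There is a number $N$, depending only on $n$, such that every cyclic subgroup of $SL_n(R)$ has a subgroup of finite index consisting of products of $N$ elementary transvections (Theorem \ref{mthm2}). Van der Kallen's obstruction rules out even this property over $\mathbb C[x]$ (Remark \ref{complex}). To our knowledge it was not known for any polynomial ring in two variables over a field, or for $K[x]$ with $K$ not algebraic over a finite field. The result falls short of the full problem in two respects. We do not remove the powers, and for a matrix over $\F_q[x,y]$ our factorization needs an extension of $\F_q$.

The proof rests on Theorem \ref{mthm1}, which says that every element of $K_2(k(x,y))\otimes\Q$ is a sum of $15$ symbols. This is a two-dimensional counterpart of Lenstra's theorem that $K_2$ of a global field consists of symbols \cite{L}. We move the residues of a given element onto two general curves, then onto a large set of lines, and finally onto two pencils of lines. The last move is possible because the zeros and poles of the residues on any number of lines can be replaced by Galois conjugates at the cost of three symbols (Lemma \ref{galois}).

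Several ingredients come from elsewhere. The map behind Lemma \ref{galois} sends a point to the line joining it to its Frobenius image; it was studied by Mukai (see \cite{Do}) and Langer \cite{La}. Writing divisors in terms of line sections is the idea of Diem's index calculus \cite{Di}. The use of Mennicke symbols over infinite products follows \cite{vdK,Mo}. Lemma \ref{power} uses the $K$-theory of endomorphisms as in \cite{Al} and the Cayley--Hamilton argument of \cite{CK}. The last step is Quillen--Suslin patching \cite{Su}.

Sections \ref{sec2} and \ref{sec3} contain notation and preliminaries. In Section \ref{sec4} we find the two kinds of short elements of $K_2(k(x,y))$ that we need. Section \ref{sec5} deals with line sections, and Section \ref{sec6} contains Theorem \ref{mthm1}. In Section \ref{sec7} we pass from $K_2$ to Mennicke symbols, and in Section \ref{sec8} we deduce Theorem \ref{mthm2}.

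\section{Notation}\label{sec2}
Rings are commutative with $1$, and $\mathbb N=\{1,2,\dots\}$. We write $e$ for the identity matrix, $t_{ij}(c)$ for an elementary transvection and $E_n(R)$ for the group generated by the elementary transvections. The class of a matrix $\sigma$ in the additively written group $K_1(R)$ is $[\sigma]$. If $\sigma\in SL_2(R)$ has first row $(a,b)$, then $[a,b]:=[\sigma]$ is the \emph{Mennicke symbol}. It is symmetric and bimultiplicative, and depends on $b$ only modulo $a$ \cite[\S13]{Mi2}.

Throughout, $k=\overline{\F}_p$, $K=k(y)$ and $F=K(x)$. For an abelian group $M$ we put $M_\Q=M\otimes\Q$. Identities between symbols $\{f,g\}$ are understood in $K_2(F)_\Q$, so entries may be taken in $F^*_\Q$ and constant factors may be ignored.

\section{Preliminaries}\label{sec3}
We use the following known results.
\begin{theorem}\label{known}
Let $n\geq3$.
\begin{enumerate}[(i)]
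\item Every element of $SL_n(k[x])$ is a product of $\frac12(3n^2-n)+29$ elementary transvections.
\item Finitely generated $k$-algebras of dimension at most $2$ have stable rank at most $2$. Hence so do localizations of $k[x,y]$ and direct products of such rings.
\item If $A$ has stable rank at most $2$, then $SL_n(A)/E_n(A)\to K_1(A)$ is injective. Further, if $\sigma\in SL_n(A)$ is congruent to $e$ modulo an ideal $I$, then $\sigma E_n(A)$ contains an element of $SL_2(A)$ congruent to $e$ modulo $I$.
\item For every $l$ there is an $M$ with the following property. If $f\in A$ is not a zero divisor and $\epsilon$ is a product of $l$ elementary transvections with entries in $f^{-1}A$, then $\epsilon\, t_{ij}(f^MA)\epsilon^{-1}\subseteq E_n(A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{N} for (i), \cite[\S17]{VS} for (ii), \cite[Chapter V]{B} and \cite{V} for (iii), and \cite[\S3]{Su} for (iv).
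\end{proof}

\begin{lemma}\label{steinberg}
Let $q>1$ be an integer and let $A,B,\Delta_1,\Delta_2,\Delta_3\in F^*$ satisfy
\[H:=A+\Delta_1B=\Delta_2A^q+\Delta_3B^q.\]
\begin{enumerate}[(i)]
\item We have $\{A,B\}=\sum_{i=1}^3\{\Delta_i,g_i\}$, where each $g_i$ is a product of rational powers of $A$, $B$, the $\Delta_j$ and, if it is nonzero, $H$.
\item If $H\neq0$, $\Delta_2=1$ and $\Delta_3=\Delta_1$, then $q\{A,B\}=\{\Delta_1,H\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H=0$, then $\{A,B\}=\{\Delta_1,B\}$. Otherwise the Steinberg relation gives $\{A/H,\Delta_1B/H\}=0$ and $\{\Delta_2A^q/H,\Delta_3B^q/H\}=0$. Subtracting $q$ times the first relation from the second, we get
\[(q^2-q)\{A,B\}=q\{A/H,\Delta_1\}-\{A^q/H,\Delta_3\}-\{\Delta_2,\Delta_3B^q/H\}.\]
Both assertions follow.
\end{proof}

Let $q$ be a power of $p$, let $\xi,\eta\in F\setminus\F_q$ and $c,d\in\F_q$. Put
\[u=\frac{\xi^q-\xi}{\eta^q-\eta},\qquad N_{cd}=(\xi-c)(\eta-d)^q-(\xi-c)^q(\eta-d).\]
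Then $(\xi-c)-u(\eta-d)=(\xi-c)^q-u(\eta-d)^q=N_{cd}/(\eta^q-\eta)$. If $N_{cd}\neq0$, Lemma \ref{steinberg}(ii) yields
\begin{equation}\label{frob}
q\{\xi-c,\eta-d\}=\{u,\,(\xi-c)-u(\eta-d)\}.
\end{equation}
The first entry on the right does not depend on $c$ or $d$.

\section{The group $K_2(k(x,y))$}\label{sec4}
In Sections \ref{sec4}--\ref{sec6} we fix a finite, possibly empty, set $S\subseteq k$. We put $\rho=\prod_{v\in S}(y-v)$. Let $B\subseteq K$ be the ring of functions without poles in $S$, and let $O=B[x]$. The set $S$ is needed for the patching argument in Section \ref{sec8}.

\subsection{Residues}
Put $z=\rho^3(1+\rho x)$. Then $F=k(z,y)$ is the function field of the projective plane $\PP^2$ with affine coordinates $z,y$. For an irreducible curve $C\subseteq\PP^2$ the tame symbol gives the \emph{residue}
\[\partial_C:K_2(F)_\Q\to k(C)^*_\Q,\qquad \{f,g\}\mapsto \big(g^{v_C(f)}/f^{v_C(g)}\big)|_C.\]
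Since $k^*$ is torsion, an element of $k(C)^*_\Q$ is determined by its divisor on the normalization of $C$.

Let $s,t$ be affine coordinates obtained from $z,y$ by a projective transformation. The lines $t=c$ and the line at infinity are called \emph{vertical}. As $K_2(k(t))$ is torsion, Milnor's exact sequence \cite[Theorem 2.3]{Mi1} shows that the residues give an isomorphism
\begin{equation}\label{milnor}
K_2(F)_\Q\cong\bigoplus_{C\text{ not vertical}}k(C)^*_\Q.
\end{equation}

\subsection{Admissible functions}
\begin{definition}
A nonzero $a\in O$ is \emph{admissible} if $a(x,v)\in k^*$ for all $v\in S$. A prime of $K[x]$ is \emph{admissible} if it has an admissible generator. We denote by $\A$ the subgroup of $F^*$ generated by $K^*$ and the admissible polynomials. The \emph{length} of $\alpha\in K_2(F)_\Q$ is the least number of symbols with entries in $\A_\Q$ whose sum is $\alpha$, or $\infty$ if there is no such sum.
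\end{definition}

If $S=\emptyset$, then $\A=F^*$. In general, by Gauss's lemma, $f\in\A$ if and only if all primes of $K[x]$ occurring in $f$ are admissible.

The plane $\operatorname{Spec}k[x,y]$ is an open subset of a surface $X_1$ obtained from $\PP^2$ by blow-ups above the points $(z,y)=(0,v)$, $v\in S$. Call a curve in $\PP^2$ \emph{admissible} if its strict transform misses the affine lines $y=v$, $v\in S$, of this open subset. Then $f\in\A$ if and only if all curves in its divisor are admissible.

\begin{lemma}\label{adm}
Let $q_0,\dots,q_l$ be powers of $p$ with $q_{j+1}>8q_j$. Let $f\neq0$ be a polynomial in the $z^{q_j},y^{q_j}$ of degree at most $2$ in each pair $(z^{q_j},y^{q_j})$. Then $f\in\A$. In particular all lines are admissible.
\end{lemma}
\begin{proof}
Let $v\in S$. Write $f$ as a linear combination of monomials $\prod_j(z^{a_j}(y-v)^{b_j})^{q_j}$ with $0\leq a_j,b_j\leq2$. Such a monomial is $(y-v)^w$ times a polynomial in $x,y$ which is a nonzero constant modulo $y-v$, where $w=\sum_j(3a_j+b_j)q_j$. Different monomials have different $w$, so $f$ has the same form. Dividing $f$ by these powers of $y-v$ for all $v\in S$ leaves an admissible polynomial.
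\end{proof}

\subsection{Elements of small length}
Fix affine coordinates $s,t$ as above.
\begin{lemma}\label{pencil}
If all nonvertical curves on which $\alpha$ has a nontrivial residue are lines through one point, then $\alpha$ has length at most $1$.
\end{lemma}
\begin{proof}
We may assume $\alpha\neq0$. Choose a quotient $\xi$ of linear forms such that the nonvertical lines through the point are the lines $\xi=c$, $c\in k$. By \eqref{milnor}, $\alpha$ is a $\Q$-linear combination of symbols $\{\xi-c,t-d\}$. Choose $q>8$ such that all the $c,d$ that occur lie in $\F_q$. By \eqref{frob}, $\alpha=\{u,h\}$ for some $h$, and $u,h\in\A_\Q$ by Lemma \ref{adm}.
\end{proof}

\begin{lemma}\label{galois}
Let $r>8$ be a power of $p$. Every $\Q$-linear combination of the symbols
\[\Big\{s-at-b,\ \frac{t-c}{t-c^r}\Big\}\qquad(a,b\in\F_r,\ c\in k)\]
has length at most $3$.
\end{lemma}
\begin{proof}
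Choose a power $q\geq r^2$ of $r$ such that all the $c$ that occur lie in $\F_q$. Put $u=(s^q-s)/(t^q-t)$ and $w=s-ut=s^q-ut^q$. Then $t^q(u^q-u)=w-w^q$. Hence $F$ is algebraic over $k(u,w)$, and $u,w$ are algebraically independent.

Consider one of the symbols, with $c\neq c^r$. Put $d=ac+b$, $D=w+uc-d$ and $D'=w+uc^r-d^r$. Applying \eqref{frob} to $\xi=s-at$ and $\eta=t$ gives
\[q\{s-at-b,t-c\}=\{u-a,D\},\qquad q\{s-at-b,t-c^r\}=\{u-a,D'\}.\]
Since $D'-D=(c^r-c)(u-a)$, the Steinberg relation gives $\{u-a,D/D'\}=\{D',D\}$. So our symbol equals $\frac1{qr}\{D',D^r\}$.

Write $P_j=(w^j,u^j,1)\in F^3$. Any three of $P_1,P_r,P_q,P_{qr}$ are linearly independent, because $u,w$ are algebraically independent. Hence
\[P_1+\Delta_1P_r=\Delta_2P_q+\Delta_3P_{qr}\]
with $\Delta_i\in F^*$ independent of $a,b,c$. Apply the linear form with coefficients $1,c^r,-d^r\in\F_q$. With $A=D'$ and $B=D^r$ we get
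\[H:=A+\Delta_1B=\Delta_2A^q+\Delta_3B^q.\]
By Lemma \ref{steinberg}(i), every linear combination of our symbols has the form $\sum_{i=1}^3\{\Delta_i,g_i\}$.

It remains to check admissibility. The vector $P_1$ is proportional to $(st^q-s^qt,\,s^q-s,\,t^q-t)$, and so to a vector of polynomials of degree at most one in each of the pairs $(z,y)$ and $(z^q,y^q)$. By Cramer's rule, $A$, $B$, the $\Delta_i$ and $H$ (if nonzero) are quotients of polynomials to which Lemma \ref{adm} applies, with the exponents $1,r,q,qr,q^2,q^2r$.
\end{proof}

\section{Line sections of plane curves}\label{sec5}
In this section $E$ denotes a large finite subfield of $k$ over which the given curves are defined, and $Q=|E|$. Implied constants do not depend on $E$.

\subsection{An irreducible curve}
\begin{definition}
Let $G\subseteq\PP^2$ be an irreducible curve of degree $d\geq4$. A line is \emph{transversal} if it meets $G$ in $d$ distinct points. It is a \emph{simple tangent} if it meets $G$ in exactly $d-1$ points, all smooth. We call $G$ \emph{ordinary} if it has a simple tangent and its tangent lines do not all pass through one point.
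\end{definition}

\begin{lemma}\label{ic1}
If $G$ is ordinary, then every divisor supported on smooth points of $G$ is a $\Q$-linear combination of sections of $G$ by transversal lines.
\end{lemma}
\begin{proof}
Let $\mu$ be a $\Q$-valued function on the smooth points whose sum over every transversal line is zero. By linear duality it suffices to show that $\mu=0$. Note that a general line through any given smooth point is transversal, as the tangents are not concurrent.

\step1 The monodromy group of the $d$ points on a transversal line is $2$-transitive, since $G\times G$ is irreducible. The local monodromy at a simple tangent is generated by a transposition, because the variety of pairs (point of $G$, line through it) is smooth at the points above that line. So the group is $S_d$. Over an open subset of $G\times G$, the remaining $d-2$ points on the line $P_1P_2$ therefore form an \'etale cover with group $S_{d-2}$.

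Consider the four covers of an open subset of $G^4$ given by the lines $P_1P_2$, $P_2P_3$, $P_3P_4$ and $P_4P_1$. Take for $P_1,P_2$ two simple intersection points of a simple tangent, and take $P_3,P_4$ general. The map sending a pair to its line is \'etale at $(P_1,P_2)$. So the local monodromy is a transposition on the first cover and is trivial on the other three. Taking conjugates and using symmetry, we see that the joint monodromy group is $(S_{d-2})^4$.

\step2 Let $V$ be the set of smooth $E$-points of $G$. Call a line \emph{split} if it contains $d$ points of $V$. Let $M$ be the adjacency matrix of the graph on $V$ in which two distinct points are joined if they span a split line. Let $J$ be the all-one matrix and $\varepsilon=1/(d-2)!$.

By step 1 and the Chebotarev theorem over finite fields, the number of quadruples in $V^4$ for which $j$ specified lines among the four are split is $\varepsilon^jQ^4+O(Q^{7/2})$. Hence $\operatorname{tr}((M-\varepsilon J)^4)=O(Q^{7/2})$, and $M-\varepsilon J$ has operator norm $O(Q^{7/8})$. Applying it to the all-one vector shows that the set $V_0$ of vertices of degree less than $\varepsilon Q/2$ has size $O(Q^{3/4})$.

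Delete $V_0$ and all lines meeting $V_0$. Each remaining vertex loses at most $d|V_0|$ neighbours. So it still lies on at least $cQ$ split lines, where $c>0$ is a constant, and the new adjacency matrix still differs from $\varepsilon J$ by $O(Q^{7/8})$ in norm. Summing over the remaining split lines $\ell$, we get
\[0=\sum_\ell\Big(\sum_{P\in\ell\cap G}\mu(P)\Big)^2\geq\big(cQ-O(Q^{7/8})\big)\sum_{P\in V\setminus V_0}\mu(P)^2.\]
Thus $\mu$ vanishes on $V\setminus V_0$ if $E$ is large.

\step3 Let $P_0$ be any smooth point. Apply the Chebotarev theorem to the pencil of lines through $P_0$. If $E$ is large and contains a suitable fixed finite field, then $P_0$ lies on at least $c'Q$ split lines, where $c'>0$. One of these misses $V_0\setminus\{P_0\}$. Hence $\mu(P_0)=0$.
\end{proof}

\subsection{A union of lines}
\begin{lemma}\label{ic2}
Let $L_1,\dots,L_m$ be distinct nonvertical lines, none of which occurs in the divisor of $g\in F^*$. Suppose that for every point $P$ the order of $g|_{L_j}$ at $P$ is the same for all $L_j$ through $P$. Let $r>8$ be a power of $p$ such that, in the coordinates $s,t$, the lines and all zeros and poles of the $g|_{L_j}$ are $\F_r$-rational.

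Then there are points $Z,Z'\notin\bigcup L_j$ and an $h\in F^*_\Q$, whose divisor consists of lines through $Z$ or $Z'$, such that each $(g/h)|_{L_j}$ is a product of rational powers of functions $(t-c)/(t-c^r)$.
\end{lemma}
\begin{proof}
Let $\phi$ raise coordinates to the $r$-th power. Call a family $\mu=(\mu_j)$ of $\phi$-invariant functions $\mu_j:L_j(k)\to\mathbb R$ \emph{balanced at $Z$} if
\[\sum_j\mu_j(\ell\cap L_j)=0\quad\text{for every line $\ell$ through $Z$.}\]
We will find $Z,Z'$ such that every $\mu$ balanced at both points satisfies
\begin{equation}\label{goal}
\sum_j\mu_j(\operatorname{div}g|_{L_j})=0.
\end{equation}
By duality, $(\operatorname{div}g|_{L_j})_j$ is then a $\Q$-linear combination of sections by lines through $Z$ or $Z'$ and of divisors $P-\phi(P)$ on the individual $L_j$. Comparing degrees shows that the coefficients of the lines add up to zero. So they define the required $h$.

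Let $E\supseteq\F_r$ and let $V$ be the disjoint union of the sets $L_j(E)$.

\step1 \emph{For some $Z\in\PP^2(E)\setminus\bigcup L_j$, the restrictions to $V$ of the families balanced at $Z$ form a space of dimension at most $Q^{o(1)}$ as $Q\to\infty$.}

Let $l$ be least with $l^l\geq Q$, so that $l=o(\log Q)$. Put $Z_a=\phi^a(Z)$ for $0\leq a<2l$. A \emph{path} from $j_0$ is a sequence $(a_1,j_1),\dots,(a_l,j_l)$ with $j_i\neq j_{i-1}$ and pairwise distinct labels $a_i\in\{0,\dots,2l-1\}$. It defines a projectivity $\gamma:L_{j_0}\to L_{j_l}$, the composite of the projections $L_{j_{i-1}}\to L_{j_i}$ from $Z_{a_i}$. There are $b=(2l)!/l!\geq Q$ sequences of labels.

A family balanced at $Z$ is balanced at every $Z_a$. Using these relations $l$ times and averaging over the sequences of labels gives
\[\mu_{j_0}(P)=(W\mu)_{j_0}(P):=\frac{(-1)^l}{b}\sum_{\text{paths from }j_0}\mu_{j_l}(\gamma P).\]
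The dimension of the fixed space of the operator $W$ on $\mathbb R^V$ is at most the sum $\|W\|_2^2$ of the squares of its entries.

To estimate this sum, regard the $Z_a$ for the moment as independent variables. We claim that two distinct paths from $j_0$ with the same last line define distinct projectivities. Cancel their common initial segment, whose labels do not occur again. Choose general points $P_0,P_1,\dots$ on the successive lines of the first path and $P_0,P_1',\dots$ on those of the second. If the first labels of the two paths agree, then $P_1$ and $P_1'$ lie on different lines; in this case we choose these two points first and take $P_0$ collinear with them.

Each label now belongs to at most two of the lines joining consecutive points. If there are two, they are independent general lines, and we take their intersection as $Z_a$. If there is one, we take a general point of it. These centres lie on no $L_j$, and the two projectivities send $P_0$ to distinct points. This proves the claim.

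In homogeneous coordinates a projection is linear in the point and linear in the centre. So the condition $\gamma P=\gamma'P$ is given by a nonzero polynomial of degree at most $2$ in $P$ and in each $Z_a$. Since $r>2$, it remains nonzero after substituting $Z_a=(X^{r^a},Y^{r^a})$, and then has degree $O(r^{2l})$. Choose $Z=(X,Y)\in E^2\setminus\bigcup L_j$ and $P\in L_{j_0}(E)$ uniformly at random. By the Schwartz--Zippel bound, $\gamma P=\gamma'P$ has probability $O(r^{2l}/Q)$. There are at most $bm^l$ paths from $j_0$, so the expectation of $\|W\|_2^2$ is at most
\[|V|\big(m^l/b+O(m^{2l}r^{2l}/Q)\big)\leq Q^{o(1)}.\]
We fix a point $Z$ for which $\|W\|_2^2$ is at most its expectation.

\step2 Let $\Sigma$ be the set of pairwise intersection points of the $L_j$. For $\mu$ balanced at $Z$, let $c_j$ be the mean of $\mu_j$ on $L_j(E)\setminus\Sigma$. Put $\nu_j=\mu_j-c_j$ on that set and $\nu_j=0$ on $L_j\cap\Sigma$. The families $\nu$ obtained in this way form a subspace $\mathcal N\subseteq\mathbb R^V$ of dimension at most $Q^{o(1)}$.

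Choose $Z'\in\PP^2(E)\setminus\bigcup L_j$ uniformly at random, and let $\gamma_{ij}:L_i\to L_j$ be the projection from $Z'$. For the $Q+1$ rational lines $\ell$ through $Z'$ put $T\nu(\ell)=\sum_j\nu_j(\ell\cap L_j)$. With the standard inner products,
\[\sum_\ell T\nu(\ell)=0,\qquad\|T\nu\|^2=\|\nu\|^2+\sum_{i\neq j}\langle\nu_i,\nu_j\circ\gamma_{ij}\rangle.\]
As the centre runs through $\PP^2(E)\setminus(L_i\cup L_j)$, the map $\gamma_{ij}$ runs once through all rational projectivities fixing $L_i\cap L_j$. These are sharply $2$-transitive on the other $Q$ points. The functions $\nu_i$ have sum zero and vanish on $\Sigma$. Hence for $\nu,\nu'\in\mathcal N$ the mean of $\langle\nu_i,\nu'_j\circ\gamma_{ij}\rangle^2$ over these centres is $\|\nu_i\|^2\|\nu_j'\|^2/(Q-1)$. Excluding the centres on the other lines at most doubles the mean. Further, for $P\in\Sigma$ the expectation of $T\nu(Z'P)^2$ is $O(\|\nu\|^2/Q)$.

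Sum these bounds over an orthonormal basis of $\mathcal N$ and apply Markov's inequality. For large $Q$ we obtain a point $Z'$, on no line joining two points of $\Sigma$, such that all $\nu\in\mathcal N$ satisfy
\[\|T\nu\|^2\geq\tfrac12\|\nu\|^2,\qquad\sum_{P\in\Sigma}T\nu(Z'P)^2\leq Q^{-1/2}\|\nu\|^2.\]

\step3 Let $\mu$ be balanced at $Z$ and $Z'$. On the lines missing $\Sigma$, the function $T\nu$ has the constant value $-\sum_jc_j$. Since the sum of $T\nu$ over all lines is zero, the second inequality gives $\|T\nu\|^2=O(Q^{-1/2})\|\nu\|^2$. For large $Q$ the first inequality now forces $\nu=0$, and so $\sum_jc_j=0$.

For $P\in\Sigma$, the line $Z'P$ gives $\sum_{L_j\ni P}(\mu_j(P)-c_j)=0$. Each $\operatorname{div}g|_{L_j}$ has degree zero, so in \eqref{goal} we may replace $\mu_j$ by $\mu_j-c_j$. Then only points of $\Sigma$ contribute, and each contributes zero by the hypothesis on $g$.
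\end{proof}

\section{Symbol length for $K_2(k(x,y))$}\label{sec6}
\begin{theorem}\label{mthm1}
Let $\alpha\in K_2(F)_\Q$ have nontrivial residues only on admissible curves. Then $\alpha$ has length at most $15$.
\end{theorem}
\begin{proof}
In steps 1--3 we use one symbol to move the residues onto two ordinary curves. In step 4 we remove them with seven symbols for each curve.

We may assume $\alpha\neq0$. Let $C$ be the reduced union of the curves with nontrivial residue. After multiplying $\alpha$ by an integer, we can represent its residues by an invertible rational function $\varphi$ on $C$. Let $\Sigma$ consist of the singular points of $C$ and the points $(z,y)=(0,v)$, $v\in S$. Choose affine coordinates $s,t$ such that $\Sigma$ lies in the affine plane and no component of $C$ is vertical. Let $a(s,t)$ be the equation of $C$ and $\tilde a$ its homogenization. Choose a nonzero $\lambda\in k[t]$ vanishing on $\Sigma$, and put $f=a/\lambda^M\in\A$ with $M$ large.

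\step1 Choose a sequence of blow-ups above $\Sigma$ which dominates $X_1$, blows up every point of $\Sigma$, and gives the total transform of $a\lambda=0$ normal crossings above $\Sigma$. Each branch $\beta$ of $C$ at a point of $\Sigma$ then meets one exceptional curve, transversally. The order of $f$ along this curve is negative for large $M$.

Blow up the point of $\beta$ repeatedly. Each time, the order of $f$ along the exceptional curve meeting $\beta$ goes up by one. Stop when it is zero and choose a general point $e_\beta$ on the last exceptional curve. Then $f$ is a unit at $e_\beta$. Take a smooth formal curve through $e_\beta$ transversal to that exceptional curve, and let $\gamma_\beta$ be the local equation of its image in $\PP^2$.

By Noether's formula for intersection numbers, $\operatorname{ord}_{\beta'}\gamma_\beta$ is independent of $M$ for $\beta'\neq\beta$, while $\operatorname{ord}_\beta\gamma_\beta$ tends to infinity with $M$. Here the order is $0$ for branches at different points. Fix $M$ so large that the matrix of these orders is invertible. Then there are $m\in\mathbb N$ and integers $j_\beta$ such that
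\[\sum_\beta j_\beta\operatorname{ord}_{\beta'}\gamma_\beta=m\operatorname{ord}_{\beta'}\varphi\quad\text{for all }\beta'.\]

\step2 Call a homogeneous form \emph{good} if its strict transform meets the preimage of $\Sigma$ only in points $e_\beta$. Products of good forms are good. A good form remains good if we add a form vanishing to sufficiently high order on $\Sigma$. A good form defines an admissible curve, because $C$ is admissible and $e_\beta$ lies above the point of $\beta$ in $X_1$.

Choose good forms $H_0,H_1$ of the same degree, prime to $\tilde a$, which approximate at each point of $\Sigma$ the products $\prod_{j_\beta>0}\gamma_\beta^{j_\beta}$ and $\prod_{j_\beta<0}\gamma_\beta^{-j_\beta}$ over the branches at that point. Then $\psi=\varphi^m(H_1/H_0)|_C$ is a unit on every branch above $\Sigma$. The unit group of a finite-dimensional $k$-algebra is torsion. Reducing modulo the conductor, we see that a power of $\psi$ is a unit on $C$ itself at all points of $\Sigma\cap C$. This power is the restriction of a quotient of two forms without zeros in $\Sigma$. So, after changing $m$ and the good forms $H_0,H_1$, we have $(H_0/H_1)|_C=\varphi^m$.

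\step3 Let $H$ be a high power of a general linear form. For $i=0,1$ put $G_i=HH_i+\tilde aU_i$, where $U_i$ is a general form of the appropriate degree vanishing to a fixed high order on $\Sigma$. Then $G_i$ is good and $(G_0/G_1)|_C=\varphi^m$.

The linear system of these forms has no fixed component and embeds $\PP^2\setminus(C\cup\Sigma)$. By Bertini's theorems $G_i$ is irreducible, and smooth outside $C\cup\Sigma$. At its finitely many points on $C\setminus\Sigma$ it is smooth too, since $d\tilde a\neq0$ there and the values of $U_i$ are general.

The curve $G_i$ is ordinary. Indeed, both conditions are open, so it suffices to satisfy each for one $U_i$. As $\deg H$ is large, we can prescribe $U_i$ on the union of a line and a finite subscheme, both missing $\Sigma$. In this way we can prescribe three nonconcurrent tangents. On a general line we can also give $G_i$ any restriction with the $\deg C$ forced nonzero values, in particular one with exactly one double root. Prescribing a nonzero derivative across the line at that root gives a simple tangent.

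The only nonvertical residues of $\alpha-\frac1m\{f,G_0/G_1\}$ are rational powers of $f$ on $G_0$ and $G_1$. Since $f$ is a unit at every $e_\beta$, their zeros and poles are smooth points of these curves.

\step4 Let $G$ be one of the two curves and $g(s,t)$ its equation. By Lemma \ref{ic1} the residue on $G$ is the restriction of some $h_1\in F^*_\Q$ whose divisor consists of transversal lines. Subtracting $\{g,h_1\}$ removes it. The new nonvertical residues have the form $g^{n_j}|_{L_j}$, where $n_j\in\Q$ and the $L_j$ are lines transversal to $G$.

The order of $g|_{L_j}$ at a point depends only on whether the point lies on $G$ and whether it lies at infinity. So Lemma \ref{ic2} applies and yields $r,Z,Z',h$. Subtract $\{\prod_jl_j^{n_j},h\}$, where $l_j$ is the affine equation of $L_j$. The residues $(g/h)^{n_j}$ left on the $L_j$ are removed by three symbols (Lemma \ref{galois}). Those created on lines through $Z$ and $Z'$ are removed by two (Lemma \ref{pencil}).

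All entries lie in $\A_\Q$. By \eqref{milnor}, the length of $\alpha$ is at most $1+2(1+1+3+2)=15$.
\end{proof}

Taking $S=\emptyset$ we obtain the following.
\begin{corollary}
Every element of $K_2(\overline{\F}_p(x,y))$ has a positive multiple which is a sum of $15$ symbols.
\end{corollary}

\section{Mennicke symbols over products of rings}\label{sec7}
In this section $n\geq3$, and bold capitals denote direct products of rings indexed by $i\in\mathbb N$. Operations, choices and conditions involving their elements are understood componentwise. An \emph{exponent} is a sequence $\bm=(m_i)$ in $\mathbb N$, and $\sigma^\bm=(\sigma_i^{m_i})$.

\subsection{Powers}
\begin{lemma}\label{power}
Let $\bA=\prod A_i$ and let $\bm$ be divisible by $n!$.
\begin{enumerate}[(i)]
\item For $\sigma\in SL_n(\bA)$, the class $[\sigma^\bm]\in K_1(\bA)$ depends only on $\sigma E_n(\bA)$.
\item If $\sigma\in SL_2(\bA)$ has first row $(a,b)$, then $[\sigma^\bm]=[a^\bm,b]=[a,b^\bm]$.
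\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\Lambda=\bA[\lambda,\lambda^{-1}]$ and let $\Gamma$ be the set of monic polynomials with invertible constant term. Consider the category of modules $M=P_0/P_1$ killed by some $\chi\in\Gamma$, where $P_1\subseteq P_0$ are finitely generated projective $\Lambda$-modules. Such an $M$ is finitely generated over $\bA$. It is also projective over $\bA$, since it is isomorphic to the kernel of $P_1/\chi P_1\to P_1/\chi P_0$, a surjection from a projective $\bA$-module onto one of projective dimension at most $1$.

So $M\mapsto[\lambda^\bm|_M]\in K_1(\bA)$ is defined, and it is additive on exact sequences. Compose it with the boundary map of the localization sequence \cite[III.3]{W}, which sends a matrix over $\Lambda$ to its cokernel. We get a homomorphism $\theta:K_1(\Gamma^{-1}\Lambda)\to K_1(\bA)$ with $\theta[\lambda-\sigma]=[\sigma^\bm]$.

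Let $\sigma'=\sigma t_{ij}(c)$, and let $\chi,\chi'$ be the characteristic polynomials of $\sigma,\sigma'$. We have $\sigma'=\sigma+uv$ for a column $u$ and a row $v$. Hence in $K_1(\Gamma^{-1}\Lambda)$
\[[\lambda-\sigma']-[\lambda-\sigma]=[e-(\lambda-\sigma)^{-1}uv]=[1-v(\lambda-\sigma)^{-1}u]=[\chi']-[\chi].\]
It remains to show that $\theta[\chi]=[C^\bm]$ vanishes, where $C$ is the companion matrix of $\chi$. The splitting algebra of $\chi$ is free of rank $n!$ over $\bA$. Over it, $C^{\bm/n!}$ is conjugate to a triangular matrix of determinant $1$ and so has trivial class. The transfer gives $[C^\bm]=n![C^{\bm/n!}]=0$.

(ii) By the Cayley--Hamilton theorem, $\sigma^{\bm/2}=fe+h\sigma$ for some $f,h\in\bA$. We have $f^2\equiv1\bmod h$ and $f+ha\equiv a^{\bm/2}\bmod b$. Thus
\[[\sigma^\bm]=2[f+ha,hb]=2[f,h]+2[a^{\bm/2},b]=[a^\bm,b].\]
The coset $\sigma E_2(\bA)$ contains a matrix with first row $(b,-a)$, so the second equality follows from (i).
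\end{proof}

\subsection{From residues to Mennicke symbols}
For each $i$ choose a prime $p_i$ and a \emph{nonempty} finite set $S_i\subseteq\overline{\F}_{p_i}$. Form the objects of Section \ref{sec4} for each $i$, and put $\bO=\prod O_i$. We suppress the index $i$.

If $a$ is admissible, then $\rho$ is invertible modulo $a$, and so $O/aO=K[x]/aK[x]$. In particular the Chinese remainder theorem in $O$ applies to $\rho$ together with distinct admissible primes.

\begin{definition}
Let $\mathcal G$ be the group of functions from exponents to $K_1(\bO)$, modulo the functions which vanish on all multiples of some exponent. For comaximal $a,b\in\bO$, let $\langle a,b\rangle\in\mathcal G$ be the class of $\bm\mapsto[a,b^\bm]$.
\end{definition}

The symbol $\langle a,b\rangle$ is bimultiplicative and depends on $b$ only modulo $a$. It is symmetric by Lemma \ref{power}(ii). It vanishes if every component of $b$ has finite order modulo the corresponding component of $a$.

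Let $f\in\A$, and let $g\in F^*$ be a unit at the primes of $K[x]$ occurring in $f$. Write $f=ca_1/a_2$ with $c\in K^*$ and coprime admissible $a_1,a_2$. Put $\langle f,g\rangle=\langle a_1,g\rangle-\langle a_2,g\rangle$, where $g$ is read modulo $a_1$ and $a_2$. An admissible $a$ has finite order modulo any nonzero $c\in B$, so $\langle a,c\rangle=\langle c,a\rangle=0$. It follows that
\begin{equation}\label{symm}
\langle f,g\rangle=\langle g,f\rangle\quad\text{if $f,g\in\A$ have no prime in common.}
\end{equation}

Let $\mathcal T=\prod_i\bigoplus_\pi(K[x]/\pi)^*$, where $\pi$ runs through the admissible primes. For $f,g$ as in the previous paragraph put $\delta(f,g)=(g^{v_\pi(f)})_\pi\in\mathcal T$. Every element of $\mathcal T$ is $\delta(a,b)$ for some squarefree admissible $a$, and
\[\Phi:\mathcal T\to\mathcal G,\qquad\delta(a,b)\mapsto\langle a,b\rangle\quad(a\text{ squarefree})\]
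is a well-defined homomorphism. By the definition of $\mathcal G$,
\begin{equation}\label{root}
\Phi(\delta^\bm)=0\iff\Phi(\delta)=0
\end{equation}
for every exponent $\bm$. For $f,g\in\A$ let $\partial\{f,g\}\in\mathcal T$ be the family of tame symbols at the primes of $K[x]$.

\begin{lemma}\label{dict}
\begin{enumerate}[(i)]
\item $\Phi(\delta(a,b))=\langle a,b\rangle$ for every admissible $a$ and every $b$ comaximal with it.
\item $\Phi(\partial\{f,g\})=0$ for all $f,g\in\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difficulty is that the multiplicities of the primes need not be bounded in $i$. We use \eqref{frob} to deal with them.

\step1 Let $q$ be a power of $p$. We can find $\xi\in O$ with prescribed residues modulo $\rho$ and finitely many admissible primes such that $\xi^q-\xi$ is squarefree in $K[x]$. Indeed, let $\xi_0$ have these residues and let $\Pi$ be the product of the moduli. Choose $\theta'\in k$ such that $f_c=(\xi_0-c)/\Pi+\theta'x$ has nonzero differential in $\Omega_{F/k}$ for all $c\in\F_q$. Put $\xi=\xi_0+\Pi(\theta'x+\theta)$ with $\theta\in k$. A multiple prime factor of $\xi-c=\Pi(f_c+\theta)$ is a zero of $f_c+\theta$, and it is also a zero of $\Pi$ or of $df_c$. This excludes only finitely many $\theta$.

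Fix $\gamma,\gamma'\in k$ such that $1,\gamma,\gamma'$ are linearly independent over $\F_q$. Below we always choose $\xi\equiv\gamma$ and $\eta\equiv\gamma'$ modulo $\rho$, with $X=\xi^q-\xi$ and $Y=\eta^q-\eta$ squarefree. Then $X$, $Y$ and all $N_{cd}$ are admissible. Suppose that
\[f_0=\prod_{c\in\F_q}(\xi-c)^{n_c},\qquad g_0=\prod_{d\in\F_q}(\eta-d)^{m_d},\qquad\sum n_c=\sum m_d=0.\]
By \eqref{frob},
\begin{equation}\label{uh}
q\{f_0,g_0\}=\{u,h\},\qquad u=X/Y,\quad h=\prod_{c,d}N_{cd}^{n_cm_d}.
\end{equation}
If $\pi$ divides $\xi-c_0$ but not $Y$, then $v_\pi(N_{cd})$ is $1$ for $c=c_0$ and $0$ otherwise. So $v_\pi(h)=0$. By symmetry, $u$ and $h$ have no prime in common. If $\pi$ divides $N_{cd}$ but not $XY$, then $(\xi-c)/(\eta-d)$ lies in $\F_q^*$ modulo $\pi$, and hence so does $u$.

\step2 We prove (i). Put $\Psi(f,g)=\Phi(\delta(f,g))-\langle f,g\rangle$. This is bimultiplicative. It vanishes if all primes occur in $f$ with multiplicity $\pm1$. It also vanishes if $g$ is a root of unity modulo every prime of $f$, since in characteristic $p$ it then has finite order modulo their powers. By \eqref{symm},
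\begin{equation}\label{defect}
\Phi(\partial\{f,g\})=\Psi(f,g)-\Psi(g,f)\quad\text{if $f,g\in\A$ have no prime in common.}
\end{equation}

Let $\pi_1,\dots,\pi_l$ be the primes of $a$. Choose $q>l$, distinct $c_0,\dots,c_l\in\F_q$ and $\xi$ with $\xi\equiv c_j\bmod\pi_j$ for $1\leq j\leq l$. Put
\[f_0=\prod_{j=1}^l\Big(\frac{\xi-c_j}{\xi-c_0}\Big)^{v_{\pi_j}(a)}.\]
Choose $\zeta\in k^*$ such that $\zeta b$ lies outside $\F_q$ modulo every $\pi_j$. Choose $\eta$ congruent to $\zeta b/(\zeta b-1)$ modulo the $\pi_j$ and to $\gamma'$ modulo the other primes of $X$. Put $g_0=\eta/(\eta-1)$.

Now $X$ and $Y$ are coprime. Step 1 gives $\Psi(u,h)=\Psi(h,u)=0$. So $\Phi(\partial\{f_0,g_0\})=0$ by \eqref{defect}, \eqref{uh} and \eqref{root}. As $Y$ is squarefree, $\Psi(g_0,f_0)=0$, and hence $\Psi(f_0,g_0)=0$. Finally, $g_0$ is a root of unity modulo the primes of $f_0/a$, and $g_0/b\equiv\zeta$ modulo those of $a$. Therefore $\Psi(a,b)=\Psi(f_0,g_0)=0$.

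\step3 By (i), $\Psi$ vanishes identically. So \eqref{defect} proves (ii) when $f,g$ have no prime in common.

In general let $\pi_1,\dots,\pi_l$ be their common primes, and choose $q$ and $c_0,\dots,c_l$ as before. Choose $\xi$ congruent to $c_j$ modulo $\pi_j$ and to $\gamma$ modulo the other primes of $f$ and $g$. Then choose $\eta$ congruent to $c_j$ modulo $\pi_j$ and to $\gamma'$ modulo the other primes of $f$, $g$ and $X$. Put
\[f_0=\prod_{j=1}^l\Big(\frac{\xi-c_j}{\xi-c_0}\Big)^{v_{\pi_j}(f)},\qquad g_0=\prod_{j=1}^l\Big(\frac{\eta-c_j}{\eta-c_0}\Big)^{v_{\pi_j}(g)}.\]
By \eqref{uh},
\[\{f,g\}=\{f/f_0,g\}+\{f_0,g/g_0\}+\tfrac1q\{u,h\}.\]
In each symbol on the right the two entries have no prime in common. Now (ii) follows from \eqref{root}.
\end{proof}

\begin{lemma}\label{local}
For every $\sigma\in SL_n(\bO)$ there is an exponent $\bm$ with $\sigma^\bm\in E_n(\bO)$.
\end{lemma}
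\begin{proof}
By Theorem \ref{known}(ii),(iii) it suffices to find $\bm$, divisible by $n!$, with $[\sigma^\bm]=0$. By Lemma \ref{power}(i) we may change $\sigma$ within $\sigma E_n(\bO)$.

The ring $\bO/\rho\bO$ is a product of rings $\overline{\F}_p[x]$. So Theorem \ref{known}(i) gives $SL_n(\bO/\rho\bO)=E_n(\bO/\rho\bO)$. By Theorem \ref{known}(iii) we may therefore assume that $\sigma\in SL_2(\bO)$ and $\sigma\equiv e\bmod\rho$. If $(a,b)$ is its first row, then $a$ is admissible.

By Milnor's exact sequence, each component of $\delta(a,b)$ is the family of tame symbols of an element of $K_2(K(x))$. The residues of this element on $\PP^2$ lie on admissible curves. By Theorem \ref{mthm1} there are an exponent $\bm$ and $f_j,g_j\in\A$ such that
\[\delta(a,b)^\bm=\prod_{j=1}^{15}\partial\{f_j,g_j\}.\]
Lemma \ref{dict} and \eqref{root} give $\langle a,b\rangle=0$. By Lemma \ref{power}(ii), this means that $[\sigma^{\bm'}]=0$ for all sufficiently divisible $\bm'$.
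\end{proof}

\section{Bounded generation up to powers for $SL_n(R)$}\label{sec8}
\begin{theorem}\label{mthm2}
For every $n\geq3$ there is a number $N$ with the following property. Let $p$ be a prime, let $R$ be $\overline{\F}_p[x,y]$ or $\overline{\F}_p(y)[x]$, and let $\sigma\in SL_n(R)$. Then there is an $m\in\mathbb N$ such that every power of $\sigma^m$ is a product of $N$ elementary transvections.
\end{theorem}
\begin{proof}
Suppose not. For each $i\in\mathbb N$ choose a counterexample $\sigma_i\in SL_n(R_i)$ to the bound $N=i$. We may assume that all $R_i$ are of the same one of the two kinds. Put $k_i=\overline{\F}_{p_i}$, $\bR=\prod R_i$ and $\sigma=(\sigma_i)$.

Let $\bA$ be any product of localizations of the $R_i$. By Lemma \ref{power}(i) and Theorem \ref{known}(ii),(iii),
\begin{equation}\label{mult}
\sigma^\bm\in E_n(\bA)\ \Longrightarrow\ \sigma^{\bm'}\in E_n(\bA)\text{ for all multiples $\bm'$ of $n!\,\bm$.}
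\end{equation}
The components of an element of $E_n(\bR)$ are products of a bounded number of elementary transvections. On the other hand, every exponent has a multiple $\bm'$ such that $\sigma_i^{m_i'}$ needs more than $i$ of them for all $i$. So we reach a contradiction once we find $\bm$ with $\sigma^\bm\in E_n(\bR)$.

\step1 Let $R_i=k_i(y)[x]$. Take for $S_i$ a single point at which no coefficient of $\sigma_i$ has a pole. Then $\sigma\in SL_n(\bO)$, and Lemma \ref{local} gives the required $\bm$.

\step2 Let $R_i=k_i[x,y]$. Apply Lemma \ref{local} with $S_i=\{0\}$. A power of $\sigma$ is then elementary over $\prod R_i[1/f_i]$ for suitable $f_i\in k_i[y]$, which we may take nonconstant. Apply the lemma again with $S_i$ the set of zeros of $f_i$. A power of $\sigma$ is then elementary over $\prod R_i[1/g_i]$, where $g_i\in k_i[y]$ is prime to $f_i$.

By \eqref{mult}, a single power $\tau=\sigma^\bm$ is elementary over both rings. After replacing $f_i,g_i$ by powers, $\tau$ is a finite product of elementary transvections with entries in $f^{-1}\bR$, and also one with entries in $g^{-1}\bR$. Here $f=(f_i)$ and $g=(g_i)$ are comaximal in $\prod k_i[y]$.

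For $c\in\prod k_i[y]$ let $\tau(c)$ be obtained from $\tau$ by substituting $cx$ for $x$. Substitute into the first factorization. This writes $\tau(c)\tau(c')^{-1}$ as a product of conjugates of elementary transvections with entries in $(c-c')f^{-1}\bR$, the conjugating matrices being initial segments of the factorization of $\tau(c')$. By Theorem \ref{known}(iv) there is an $M$ such that $\tau(c)\tau(c')^{-1}\in E_n(\bR)$ whenever $c\equiv c'\bmod f^M$. Enlarging $M$, we get the same for $g^M$.

Choose $c\equiv1\bmod f^M$ with $c\equiv0\bmod g^M$. By Theorem \ref{known}(i), $\tau(0)\in E_n(\prod k_i[y])$. Hence
\[\tau=\big(\tau(1)\tau(c)^{-1}\big)\big(\tau(c)\tau(0)^{-1}\big)\tau(0)\in E_n(\bR).\qedhere\]
\end{proof}

Together with \cite{P} this gives a bound for conjugacy classes. By the Sandwich Classification Theorem, $\tau$ generates $SL_n(R)=E_n(R)$ as a normal subgroup exactly when the elements $\tau_{ij}$ and $\tau_{ii}-\tau_{jj}$, $i\neq j$, generate the unit ideal.

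\begin{corollary}
Let $n,N,R,\sigma,m$ be as in Theorem \ref{mthm2}. Then every power of $\sigma^m$ is
\begin{enumerate}[(i)]
\item a product of $N$ commutators, and
\item a product of at most $48n^2N$ conjugates of $\tau^{\pm1}$, for every normal generator $\tau$ of $SL_n(R)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For distinct $a,b,h$ we have $t_{ab}(cd)=[t_{ah}(c),t_{hb}(d)]$, which gives (i). Every element of $R$ is a sum of fewer than $n^2$ products $cd$, where $c$ is one of the $\tau_{ij}$ with $i\neq j$ or one of the $\tau_{ii}-\tau_{11}$. By \cite{P}, $t_{ah}(c)$ is a product of at most $24$ conjugates of $\tau^{\pm1}$. So $t_{ab}(cd)$ is a product of at most $48$, and (ii) follows.
\end{proof}

\begin{remark}\label{complex}
Van der Kallen's argument \cite{vdK} shows that Theorem \ref{mthm2} fails for $\mathbb C[x]$, and hence for $\mathbb C[x,y]$. Let $\sigma\in SL_n(\mathbb C[x])$ satisfy $\sigma(0)=\sigma(1)=e$. Lift it to $\tilde\sigma$ in the stable Steinberg group and put $\kappa(\sigma)=\tilde\sigma(1)\tilde\sigma(0)^{-1}$. Since $K_2(\mathbb C[x])=K_2(\mathbb C)$, this defines a surjective homomorphism from the group of such $\sigma$ to $K_2(\mathbb C)$.

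If $\sigma^m$ is a product of $N$ elementary transvections, then $m\kappa(\sigma)$ comes from a subfield of transcendence degree at most $2N$. The alternating form $d\log\kappa(\sigma)\in\Omega^2_{\mathbb C/\Q}$ then has rank at most $2N$. But this rank is unbounded on $K_2(\mathbb C)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Al} G. Almkvist, \emph{$K$-theory of endomorphisms}, J. Algebra 55 (1978), 308--340.
\bibitem{B} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.
\bibitem{CK} D. Carter, G. Keller, \emph{Bounded elementary generation of $SL_n(\mathcal O)$}, Amer. J. Math. 105 (1983), 673--687.
\bibitem{Di} C. Diem, \emph{An index calculus algorithm for plane curves of small degree}, Lecture Notes in Comput. Sci. 4076 (2006), 543--557.
\bibitem{Do} I. Dolgachev, \emph{Abstract configurations in algebraic geometry}, arXiv:math/0304258.
\bibitem{vdK} W. van der Kallen, \emph{$SL_3(\mathbb C[X])$ does not have bounded word length}, Lecture Notes in Math. 966 (1982), 357--361.
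\bibitem{KPV1} B. Kunyavski\u\i, E. Plotkin, N. Vavilov, \emph{Bounded generation and commutator width of Chevalley groups: function case}, arXiv:2204.10951.
\bibitem{KPV2} B. Kunyavski\u\i, E. Plotkin, N. Vavilov, \emph{Uniform bounded elementary generation of Chevalley groups}, arXiv:2307.15756.
\bibitem{La} A. Langer, \emph{Birational geometry of compactifications of Drinfeld half-spaces over a finite field}, arXiv:1711.05281.
\bibitem{L} H. W. Lenstra, \emph{$K_2$ of a global field consists of symbols}, Lecture Notes in Math. 551 (1976), 69--73.
\bibitem{Mi1} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970), 318--344.
\bibitem{Mi2} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton Univ. Press, 1971.
\bibitem{Mo} D. W. Morris, \emph{Bounded generation of $SL(n,A)$ (after D. Carter, G. Keller and E. Paige)}, New York J. Math. 13 (2007), 383--421.
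\bibitem{N} B. Nica, \emph{On bounded elementary generation for $SL_n$ over polynomial rings}, Israel J. Math. 225 (2018), 403--410.
\bibitem{P} R. Preusser, \emph{Sandwich classification for $GL_n(R)$, $O_{2n}(R)$ and $U_{2n}(R,\Lambda)$ revisited}, J. Group Theory 21 (2018), 21--44.
\bibitem{Sh} Y. Shalom, \emph{Bounded generation and Kazhdan's property (T)}, Publ. Math. IH\'ES 90 (1999), 145--168.
\bibitem{Su} A. A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. 11 (1977), 221--238.
\bibitem{T} A. A. Trost, \emph{Elementary bounded generation for $SL_n$ for global function fields and $n\geq3$}, arXiv:2206.13958.
\bibitem{V} L. N. Vaserstein, \emph{On the stabilization of the general linear group over a ring}, Math. USSR Sb. 8 (1969), 383--400.
\bibitem{VS} L. N. Vaserstein, A. A. Suslin, \emph{Serre's problem on projective modules over polynomial rings, and algebraic $K$-theory}, Math. USSR Izv. 10 (1976), 937--1001.
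\bibitem{W} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.
\end{thebibliography}
\end{document}
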